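\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\rr}{\tilde r}

\title{Online Ramsey numbers:\\ A short proof for long versus short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Ramsey game, Builder picks edges of $K_{\N}$ one at a time and
Painter immediately makes each of them red or blue. The number of rounds that
Builder needs to force a red $H_1$ or a blue $H_2$ is denoted by $\rr(H_1,H_2)$.
Adamski, Bednarska-Bzd\k{e}ga and Bla\v{z}ej proved that $\rr(C_k,C_n)$ is at
most $2n+20k$ when $k$ is even and $n\ge 3k$, and at most $3n+\log_2 n+50k$ when
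$k$ is odd and $n\ge 8k$. We give a short, self-contained proof of both bounds.
It also removes the term $\log_2 n$.
\end{abstract}

\section{Introduction}

The Ramsey number $r(H_1,H_2)$ tells us how many vertices a complete graph needs
before every red-blue coloring of its edges yields a red $H_1$ or a blue $H_2$.
Allowing arbitrary graphs and counting their edges gives the size-Ramsey number
of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Its online version, due
to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}, is a game on the
infinite complete graph $K_{\N}$. A round consists of Builder selecting an edge
and Painter coloring it. The \emph{online Ramsey number} $\rr(H_1,H_2)$ is the
least number of rounds within which Builder can force a red $H_1$ or a blue
$H_2$, whatever Painter does.

This paper concerns a short red cycle $C_k$ and a long blue cycle $C_n$. Here the
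parity of $k$ matters already in the classical setting. By the results of
Rosta~\cite{Rosta} and of Faudree and Schelp~\cite{FS}, for $n$ large compared
to $k$ the number $r(C_k,C_n)$ equals $n+k/2-1$ if $k$ is even and $2n-1$ if $k$
is odd. In the online setting, Cyman, Dzido, Lapinskas and Lo~\cite{CDLL} showed
that $\rr(C_k,C_n)\ge 2n-1$, and Adamski and Bednarska-Bzd\k{e}ga~\cite{AB}
showed that $\rr(C_k,C_n)>2.6n-3$ for odd $k$. The best upper bounds so far (see
the recent account in~\cite{BC}) are those of Adamski, Bednarska-Bzd\k{e}ga and
Bla\v{z}ej~\cite{ABB}. We reprove them in the following form.

\begin{theorem}\label{thm:even}
If $k\ge 4$ is even and $n\ge 3k$, then $\rr(C_k,C_n)\le 2n+20k$.
\end{theorem}

\begin{theorem}\label{thm:odd}
If $k\ge 3$ is odd and $n\ge 8k$, then $\rr(C_k,C_n)\le 3n+50k$.
\end{theorem}

Theorem~\ref{thm:even} is the bound of~\cite{ABB}, while Theorem~\ref{thm:odd}
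improves their bound $3n+\log_2 n+50k$. Their result on the $n$-vertex path
$P_n$ now follows in a few lines.

\begin{theorem}\label{thm:path}
If $k\ge 3$ is odd and $n\ge 1$, then $\rr(C_k,P_n)\le 3n+50k$.
\end{theorem}

Most of the work in~\cite{ABB} goes into the odd case. There a blue path is
grown from one end, and closing it afterwards requires two auxiliary structures
(dragon tails and dragon graphs), a binary search and a case analysis that treats
$k=3$ and $k=5$ separately. Our main idea is to grow the path from \emph{both}
ends, so that the ends always have a common neighbor joined to them in a single
color. This costs no extra rounds, and such a path can be closed at any moment.
The auxiliary structures, the search and the special cases all disappear.

There are three further simplifications. Builder draws a matching at the outset,
after which one count of rounds covers the whole odd strategy. A parity argument
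replaces the case analysis for joining two paths. Finally, blue paths are merged
with the help of a red path built along the way, so the preliminary phase
of~\cite{ABB} that searches for a long red path is not needed in either parity.

Several ingredients come from~\cite{ABB}. Lemma~\ref{lem:ladder} and
Section~\ref{sec:approx} condense two of their three shortening lemmas; we avoid
the third by aiming for a cycle of length at least $n+k$ when $k$ is odd.
Lemma~\ref{lem:forest} is their icicle argument. Also theirs are the idea of
testing three path ends against a red path, the use of a red matching together
with an almost blue path, and the wish triangles, which our wish sets generalize.
Passing vertices between a red path and a blue one goes back to Grytczuk,
Kierstead and Pra{\l}at~\cite{GKP}. Everything we use is proved below.

Sections~\ref{sec:prelim} and~\ref{sec:approx} contain the tools for joining
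paths and shortening cycles. Theorems~\ref{thm:even}, \ref{thm:odd}
and~\ref{thm:path} are proved in Sections~\ref{sec:even}, \ref{sec:odd}
and~\ref{sec:path}, in this order.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge 3$ and $h=\lfloor k/2\rfloor$. We write $v(G)$ and $e(G)$ for
the numbers of vertices and edges of $G$. A path may consist of a single vertex,
which is then both of its ends. A \emph{line forest} is a union of disjoint
paths, where disjoint always means vertex disjoint. The \emph{host graph}
consists of the edges colored so far, and a vertex is \emph{new} if Builder has
not used it yet.

We let Builder select an edge that is already colored. The edge keeps its color
and the round is wasted, so this gives him no advantage. Since a red $C_k$ wins
the game for Builder, \emph{we always assume that Painter never completes one}.
Thus, once all edges of a $k$-cycle have been selected, one of them is blue.

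\begin{lemma}\label{lem:ladder}
Let $x_1,\dots,x_h,y_1,\dots,y_h$ be distinct vertices. If $k$ is odd, suppose
that $wx_1$ and $wy_1$ are red for some further vertex $w$. Then within $k$
rounds Builder can force a blue edge $x_iy_j$ with $|i-j|\le 1$.
\end{lemma}

\begin{proof}
The edges $x_iy_{i+1}$ and $y_ix_{i+1}$ for $1\le i<h$, together with $x_hy_h$,
form a path on $2h$ vertices from $x_1$ to $y_1$. It is completed to a $k$-cycle
by the edge $x_1y_1$ if $k$ is even, and by the red path $x_1wy_1$ if $k$ is odd.
Builder selects the edges of this cycle.
\end{proof}

\begin{definition}
A \emph{hook} for vertices $p$ and $q$, possibly equal, is a vertex
$w\notin\{p,q\}$ such that $wp$ and $wq$ are both red or both blue. A
\emph{hooked path} is a blue path $P$ for whose ends a hook outside $P$ has been
specified.
\end{definition}

\begin{lemma}\label{lem:join}
Builder can do each of the following within $k$ rounds.
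\begin{enumerate}
\item[(a)] Let $P$ and $Q$ be disjoint blue paths. If $k$ is odd, suppose that an
end of $P$ and an end of $Q$ have a hook outside $P\cup Q$. Builder can force a
blue path that contains all but at most $2h-2$ vertices of $P\cup Q$, and no
other vertex except possibly the hook.
\item[(b)] Let $k$ be odd and let $P$ be a hooked path with $v(P)\ge k$. Builder
can \emph{close} $P$, that is, force a blue cycle obtained from $P$ either by
adding the hook, or by deleting at most $k-3$ vertices in total from the two ends
and joining the ends of what remains by an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
A hook with blue edges gives the path or the cycle at once. In (a), a path with
fewer than $h$ vertices can simply be dropped. Otherwise let $x_1,\dots,x_h$ and
$y_1,\dots,y_h$ be the first $h$ vertices counted from the two ends in question
(for even $k$, any end of $P$ and any end of $Q$). Lemma~\ref{lem:ladder} gives a
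blue edge $x_iy_j$. Add it and delete $x_1,\dots,x_{i-1},y_1,\dots,y_{j-1}$.
These are at most $2h-2$ vertices, and $2h-2=k-3$ for odd $k$.
\end{proof}

\section{Approximate cycles}\label{sec:approx}

Our strategies first produce a blue cycle that may be too long. For even $k$ the
excess will be at most two. For odd $k$ it can be much larger, and we need the
following result.

\begin{theorem}\label{thm:shorten}
Let $k$ be odd and $n\ge 3k$. Given a blue cycle of length $\ell$, where
$n+k\le\ell\le 3n$, Builder can force a blue $C_n$ within $4k+9$ rounds.
\end{theorem}

On a cycle $v_0v_1\dots v_{\ell-1}$ we read indices modulo $\ell$ and call
$v_iv_{i+d}$ a \emph{$d$-chord}. We first show, for either parity of $k$, how to
remove one vertex.

\begin{lemma}\label{lem:byone}
Let $n\ge 3k$. Given a blue $C_{n+1}$, Builder can force a blue $C_n$ within
$k+2$ rounds.
\end{lemma}

\begin{proof}
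A blue $2$-chord yields a blue $C_n$. So does a pair of blue chords $v_iv_{i+d}$
and $v_{i+2}v_{i+d+1}$ with $3\le d<n$, because the cycle
\[
 v_i\,v_{i+d}\,v_{i+d-1}\dots v_{i+2}\,v_{i+d+1}\,v_{i+d+2}\dots v_i
\]
misses only $v_{i+1}$. Every $(2k-3)$-chord or $(2k-1)$-chord $e$ forms such a
pair with some $(2k-2)$-chord $e'$.

Put $s=4k-2h-5$, so that $s\le 3k-4$. The disjoint paths $v_0v_2\dots v_{2h-2}$
and $v_{2k-3}v_{2k-1}\dots v_s$ have $h$ and $k-h$ vertices. They form a
$k$-cycle with $v_0v_{2k-3}$ and $v_{2h-2}v_s$, each of which is a $(2k-3)$-chord
or a $(2k-1)$-chord. Builder selects these two chords. If both are red, he
selects the other $k-2$ edges of the $k$-cycle and gets a blue $2$-chord. If one
of them, say $e$, is blue, he selects the $k$-cycle formed by $e'$ and $k-1$
consecutive $2$-chords. Whichever of its edges is blue, a blue $C_n$ appears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shorten}]
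Let $d=\lfloor(\ell-n)/2\rfloor$, so that $h\le d\le\ell/3$. It suffices to
bypass $2d-2$, $2d-1$ or $2d$ vertices of the cycle within $k+3$ rounds. The
resulting blue cycle has length between $n$ and $n+3$, and at most three
applications of Lemma~\ref{lem:byone} finish the game.

Builder selects $v_0v_d$ and $v_dv_{2d}$. If both are blue, they bypass $2d-2$
vertices. Otherwise we may assume by symmetry that $v_dv_{2d}$ is red, and
Builder selects $v_{2d}v_{3d}$. If $v_0v_d$ and $v_{2d}v_{3d}$ are both blue,
they again bypass $2d-2$ vertices. If not, two consecutive $d$-chords are red,
and after shifting the indices they are $v_0v_d$ and $v_dv_{2d}$. Now
Lemma~\ref{lem:ladder}, with $x_i=v_{i-1}$, $y_i=v_{2d+i-1}$ and $w=v_d$, gives a
blue chord that bypasses between $2d-2$ and $2d$ vertices.
\end{proof}

\section{Short even cycle vs long cycle}\label{sec:even}

Builder first creates $k$ blue paths at a price of two rounds per vertex. He
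merges them into two paths, then into one, and closes that path. The first two
steps work for either parity of $k$.

\begin{lemma}\label{lem:forest}
For every $m\ge 1$, within $2m$ rounds Builder can force a blue line forest on
$m$ new vertices with at most $k$ components.
\end{lemma}

\begin{proof}
Builder maintains a red path $R=v_1\dots v_a$, where $0\le a\le k-1$, and a blue
line forest $F$ with $a+1$ components. The vertices $v_1,\dots,v_a$ are ends of
$a$ different components. The remaining component $S$ is a single vertex whenever
$a=k-1$. Initially $a=0$ and $F=S$ is a new vertex.

In each step let $s$ be an end of $S$. If $a=0$, Builder sets $R=s$ and adds a
new vertex to $F$ as the next $S$, without playing. Otherwise he selects $v_as$.
\begin{itemize}
\item If $v_as$ is blue, he adds it to $F$, takes the merged component as $S$,
and removes $v_a$ from $R$.
\item If $v_as$ is red and $a<k-1$, he appends $s$ to $R$ and adds a new vertex
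as $S$.
\item If $v_as$ is red and $a=k-1$, he selects $sv_1$, which must be blue, and
adds it to $F$. As $S$ was a single vertex, $s$ is an end of the merged
component. He replaces $R$ by $v_2\dots v_{k-1}s$ and adds a new vertex as $S$.
\end{itemize}
The quantity $2e(F)+a$ grows by two in the last case, which takes two rounds, and
by one in every other step. It is always less than $2v(F)$, since
$v(F)=e(F)+a+1$. Each step adds at most one vertex, so $v(F)$ reaches $m$, and it
does so within $2m$ rounds.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $F$ be a blue line forest with at most $t$ components, where $t\ge 2$. Within
$8t+3k-19$ rounds Builder can force a blue line forest with at most two
components whose vertex set is $V(F)$ with at most $k-1$ vertices removed.
\end{lemma}

\begin{proof}
Builder moves vertices between $F$ and a red path $R$, which is initially empty,
stays disjoint from $F$ and never has more than $k-1$ vertices. He repeats the
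following step while $F$ has at least three components.

If $R$ is empty, he moves an end of a component of $F$ to $R$. Otherwise let $u$
and $u'$ be the ends of $R$. Builder joins $u$ to ends of three different
components. Two of these edges, say $ux$ and $uy$, have the same color.
\begin{itemize}
\item If they are blue, he moves $u$ to $F$, where it merges two components.
\item If they are red and $v(R)<k-1$, he moves $x$ from $F$ to $R$.
\item If they are red and $v(R)=k-1$, he selects $u'x$ and $u'y$, which must both
be blue. He moves $u'$ to $F$, where it merges two components.
\end{itemize}
The number of components never increases, so there are at most $t-2$ moves to
$F$, each taking at most five rounds. Hence there are at most $(t-2)+(k-1)$ moves
to $R$, each taking at most three rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Apply Lemma~\ref{lem:forest} with $m=n+5k/2$, then Lemma~\ref{lem:merge} with
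$t=k$, and then Lemma~\ref{lem:join}(a) if two paths remain. Fewer than $2k$
vertices are lost, so Builder has a blue path $v_1v_2\dots v_{n+h}$.
Lemma~\ref{lem:ladder} with $x_i=v_i$ and $y_i=v_{n+i}$ gives a blue cycle of
length $n$, $n+1$ or $n+2$. At most two applications of Lemma~\ref{lem:byone}
turn it into $C_n$. The number of rounds is at most
\[
 (2n+5k)+(11k-19)+k+k+2(k+2)<2n+20k. \qedhere
\]
\end{proof}

\section{Short odd cycle vs long cycle}\label{sec:odd}

In this section $k$ is odd and $n\ge 8k$. Painter can now avoid a red $C_k$ by
splitting the vertices into two classes and using blue inside the classes and red
between them. Against such a coloring Builder will gain one vertex for every
three rounds. The next definition describes a small piece of evidence that the
coloring is not of this kind.

\begin{definition}
A \emph{wish set} is a set of at most five vertices within which the host graph
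has a closed walk with an odd number of red edges, counted with multiplicity.
\end{definition}

A wish set provides a hook for any two path ends, possibly after one of the paths
is extended by a vertex. The proof uses the easy half of Harary's
characterization of balanced signed graphs~\cite{Harary}.

\begin{lemma}\label{lem:wish}
Let $T$ be a wish set and let $p,q\notin T$ be distinct vertices. Within ten
rounds Builder can ensure that either $p$ and $q$ have a hook in $T$, or, after
possibly swapping $p$ and $q$, there is $t\in T$ such that $pt$ is blue and $t$
and $q$ have a hook in $T$.
\end{lemma}

\begin{proof}
Builder selects all edges between $\{p,q\}$ and $T$. Suppose that $T$ contains no
hook for $p$ and $q$. Then each vertex of $T$ has a blue edge to exactly one of
$p$ and $q$, and this splits $T$ into two classes. A closed walk changes class an
even number of times, so some edge $tt'$ within $T$ is either red and inside a
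class, or blue and between the classes. By symmetry we may assume that $pt$ is
blue. In both cases $qt'$ has the same color as $tt'$, so $t'$ is a hook for $t$
and $q$.
\end{proof}

With two wish sets, Builder can proceed essentially as he did for even $k$.

\begin{lemma}\label{lem:twowishes}
Let $m<n+4k$ be an integer. Suppose that two wish sets and a blue line forest $F$
are pairwise disjoint, where $F$ has at least $m$ vertices and at most two
components. Then within $2(n-m)+21k+17$ rounds Builder can force a blue cycle of
length between $n+k$ and $3n$.
\end{lemma}

\begin{proof}
Builder adds $n+4k-m$ new vertices to $F$ by Lemma~\ref{lem:forest}, and discards
path ends until exactly $n+4k$ vertices remain. He applies Lemma~\ref{lem:merge}
with $t=k+2$. If two paths remain, he joins them by Lemmas~\ref{lem:wish}
and~\ref{lem:join}(a), using the first wish set. He closes the resulting path by
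Lemmas~\ref{lem:wish} and~\ref{lem:join}(b), using the second. Each of these
three operations loses fewer than $k$ vertices, and at most four vertices are
gained from the wish sets, so the length of the cycle is as required. The number
of rounds is at most $2(n+4k-m)+(11k-3)+2(k+10)$.
\end{proof}

Following~\cite{ABB}, we call a path in the host graph \emph{almost blue} if at
most one of its edges is red. The next two lemmas show how to obtain a hooked
path and how to move its hook.

\begin{lemma}\label{lem:gethook}
Given an almost blue path $Z$ on $2s+1$ vertices, within four rounds Builder can
force a hooked path on at least $s+1$ vertices of $Z$, whose hook is a vertex of
$Z$ or a new vertex.
\end{lemma}

\begin{proof}
Suppose that $Z$ has a red edge $pq$. Let $P$ be the longer of the two blue parts
of $Z$, say with ends $p$ and $p'$. Builder selects $p'q$. If it is red, then $q$
is a hook for the ends of $P$ and we are done. If it is blue, he has a blue path
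through all vertices of $Z$.

It remains to spend three rounds on a blue path $u_0u_1\dots u_{2s}$. Builder
joins a new vertex to $u_0$, $u_s$ and $u_{2s}$. Two of these edges have the same
color, and the subpath between them is as required. (For $s=0$ the three edges
coincide.)
\end{proof}

\begin{lemma}\label{lem:movehook}
Let $P$ be a hooked path with ends $p,q$ and hook $w$. Within $k$ rounds Builder
can force a hooked path $P'$ with $v(P')\ge v(P)-k-1$ such that the ends and the
hook of $P'$ avoid $\{p,q,w\}$, and those of $p,q,w$ that lie on $P'$ are
consecutive on it. Besides $w$ and the vertices of $P$, he uses at most two new
vertices.
\end{lemma}

\begin{proof}
If $v(P)\le k+2$, Builder selects an edge between two new vertices, and takes one
of them as $P'$ and the other as its hook. Otherwise he closes $P$ by
Lemma~\ref{lem:join}(b). The cycle has at least $v(P)-(k-3)\ge 6$ vertices, and
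those of $p,q,w$ that lie on it are consecutive. Hence it has three consecutive
vertices outside $\{p,q,w\}$. Deleting the middle one leaves a path $P'$, and the
deleted vertex is its hook.
\end{proof}

\subsection{Builder's strategy}

We now prove Theorem~\ref{thm:odd}. Builder starts by selecting a matching $M$
with $N=n+3k$ edges. He then processes these edges one by one, the blue ones in
Stage~I and the red ones in Stage~II. Processing an edge takes at most two rounds
and either lengthens his path or produces a wish set. After the first wish set
Builder repairs his path and continues. If a second one appears, he goes straight
to Stage~III. Let $j$ denote the number of edges processed so far and
$f\in\{0,1\}$ the number of repairs made so far. The path and its hook, if it has
one, will always avoid the unprocessed edges of $M$.

\subsubsection*{Stage I}

Builder maintains an almost blue path $Z$, initially a new vertex, with
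\begin{equation}\label{eq:blue}
 v(Z)=2j+1-4f.
\end{equation}
Let $xy$ be the next blue edge of $M$. If $Z$ is blue, he joins an end of $Z$ to
$x$, which extends $Z$ by $x$ and $y$. If $Z$ has a red edge $pq$, he selects
$px$ and $qy$. Unless both are red, he replaces $pq$ by the path $pxyq$, and $Z$
remains almost blue.

If both are red, the cycle $pxyqp$ has three red edges, so $\{p,q,x,y\}$ is a
wish set. If it is the first one, Builder repairs $Z$ by deleting $p$ and $q$
and, if two blue paths remain, selecting an edge between their ends. This
preserves~\eqref{eq:blue} and makes $Z$ disjoint from the wish set. Since $v(Z)$
is odd, $Z$ never becomes empty.

\subsubsection*{Stage II}

Builder turns $Z$ into a hooked path $P$ by Lemma~\ref{lem:gethook}.
By~\eqref{eq:blue} it has at least $j+1-2f$ vertices. From now on he maintains a
hooked path $P$ with
\begin{equation}\label{eq:red}
 v(P)\ge j+1-(k+2)f.
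\end{equation}
Let $p,q$ be the ends of $P$, let $w$ be its hook, and let $xy$ be the next red
edge of $M$. Builder selects $px$ and $qy$. Suppose that they get different
colors, say $px$ is blue and $qy$ is red. Then he extends $P$ by $x$. The new
ends $x$ and $q$ are both joined to $y$ in red, so $y$ becomes the hook; see
Figure~\ref{fig:step}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=1.6pt},
  bl/.style={blue,dashed,thick},rd/.style={red,thick},sel/.style={dotted,thick}]
\begin{scope}
 \node[vx,label=above:$p$] (p) at (0,.7) {};
 \node[vx,label=below:$q$] (q) at (0,-.7) {};
 \node[vx,label=left:$w$] (w) at (-.6,0) {};
 \node[vx,label=above:$x$] (x) at (1.3,.7) {};
 \node[vx,label=below:$y$] (y) at (1.3,-.7) {};
 \draw[bl] (p) .. controls (-2.8,1.1) and (-2.8,-1.1) .. (q);
 \draw[rd] (p)--(w)--(q) (x)--(y);
 \draw[sel] (p)--(x) (q)--(y);
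\end{scope}
\draw[->] (2.2,0)--(3.2,0);
\begin{scope}[xshift=6.1cm]
 \node[vx,label=above:$p$] (p) at (0,.7) {};
 \node[vx,label=below:$q$] (q) at (0,-.7) {};
 \node[vx,label=above:$x$] (x) at (1.3,.7) {};
 \node[vx,label=below:$y$] (y) at (1.3,-.7) {};
 \draw[bl] (p) .. controls (-2.8,1.1) and (-2.8,-1.1) .. (q);
 \draw[bl] (p)--(x);
 \draw[rd] (x)--(y)--(q);
\end{scope}
\end{tikzpicture}
\caption{A step of Stage II. Blue edges are dashed and red edges are solid. If
the two dotted edges get different colors, one end of $xy$ extends the path and
the other becomes its hook.}
\label{fig:step}
\end{figure}

If $px$ and $qy$ get the same color, then the closed walk $pxyqwp$ has an odd
number of red edges, because $xy$ is red and $qw$, $wp$ also share a color. So
$\{p,q,w,x,y\}$ is a wish set. If it is the first one of the game, Builder
repairs $P$ by Lemma~\ref{lem:movehook}, which preserves~\eqref{eq:red}.

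\subsubsection*{Stage III}

Up to this point Builder has spent $N$ rounds on $M$, at most $2j$ on processing
its edges, at most four on Lemma~\ref{lem:gethook} and at most $k$ on a repair.
In total this is at most
\begin{equation}\label{eq:rounds}
 N+2j+k+4
\end{equation}
rounds. We claim that he has a blue cycle of length between $n+k$ and $3n$ by
round $3n+27k+35$.

\paragraph{At most one wish set was produced.}
Then $j=N$, and $v(P)\ge n+2k-1$ by~\eqref{eq:red}. Builder closes $P$ by
Lemma~\ref{lem:join}(b). The cycle has length at least $n+k$. Its length is at
most $3n$, because the whole host graph has at most $2N+4\le 3n$ vertices.
By~\eqref{eq:rounds}, the game has lasted at most $3N+2k+4=3n+11k+4$ rounds.

\paragraph{Two wish sets were produced.}
Call them $T_1$ and $T_2$, where $T_2$ arose from the $j$-th processed edge.
Since the repair, $T_1$ has avoided $Z$ as well as the ends and the hook of $P$,
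and it avoids the edges processed later. Hence $T_1$ and $T_2$ are disjoint.

Delete $T_1\cup T_2$ from the current path. If $T_2$ arose in Stage~I, this
removes just the two ends of the red edge of $Z$. If it arose in Stage~II, this
removes the ends of $P$ and at most three further vertices, which are consecutive
by Lemma~\ref{lem:movehook}. In both cases at most two blue paths remain.
By~\eqref{eq:blue} or~\eqref{eq:red}, applied before the $j$-th edge was
processed, they have at least $m=j-k-7$ vertices in total.
Lemma~\ref{lem:twowishes} now gives the cycle, and the game has lasted at most
\[
 (N+2j+k+4)+2(n-j+k+7)+21k+17=3n+27k+35
\]
rounds. This proves the claim.

\medskip
Finally, Theorem~\ref{thm:shorten} gives a blue $C_n$ after at most $4k+9$
further rounds. Therefore $\rr(C_k,C_n)\le 3n+31k+44\le 3n+50k$. \qed

\section{Short odd cycle vs long path}\label{sec:path}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
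For $n\ge 8k$ this follows from Theorem~\ref{thm:odd}. For $n<8k$, Builder
applies Lemma~\ref{lem:forest} with $m=2n+k$ and then Lemma~\ref{lem:merge} with
$t=k$. He obtains at most two blue paths with more than $2n$ vertices in total,
so one of them contains $P_n$. This takes at most $4n+13k<3n+21k$ rounds.
\end{proof}

\section{Future work}

For fixed odd $k$, the authors of~\cite{ABB} conjectured that
$\rr(C_k,C_n)=3n+o(n)$. The missing half is the lower bound, which our argument
does not address. With the logarithmic term gone from the upper bound, one may
ask the sharper question of whether $\rr(C_k,C_n)-3n$ stays bounded as $n$ grows.

\end{document}
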